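\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dv}{\,dv}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gaussian series and the Berger--Coburn problem]
{Explicit Gaussian series\\ for the Berger--Coburn endpoint problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Berger--Coburn conjecture asserted that a Toeplitz operator $T_g$ on the Fock space is bounded exactly when the heat transform $g^{(1/4)}$ is bounded. Work of Looi and of Virtanen shows that both implications are false, and Virtanen identified the trace class as the largest Schatten class on which the forward implication survives. We give a short, elementary proof of Virtanen's theorem. The trace formula behind the sharp bound $\|g^{(1/4)}\|_\infty\le2^n\|T_g\|_{S_1}$ follows from one application of Fubini's theorem. The two counterexamples are written in closed form, as series of modulated Gaussians, and are verified using a Gaussian integral, the Cauchy--Schwarz inequality, and positivity. The same Gaussians recover Virtanen's result that $T_g\in S_p$ and $g^{(1/4)}\in L^p$ are equivalent only for $p=2$.
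\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $n\ge1$. The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$, where $d\mu(z)=(2\pi)^{-n}e^{-|z|^2/2}\dv(z)$ and $v$ is Lebesgue measure on $\C^n$. With $z\cdot w=\sum_jz_jw_j$, its normalized reproducing kernels are $k_a(z)=e^{z\cdot\bar a/2-|a|^2/4}$. A measurable function $g$ is \emph{admissible} when every $gk_a$ lies in $L^2(d\mu)$. Its Toeplitz operator is $T_gf=P(gf)$, where $P$ projects $L^2(d\mu)$ orthogonally onto $F^2$ and $f$ ranges over $\mathcal D_g=\{f\in F^2:gf\in L^2(d\mu)\}$. A bounded extension, if there is one, is also called $T_g$. The heat transform of $g$ is
$$
  g^{(t)}(a)=(4\pi t)^{-n}\int_{\C^n}g(w)e^{-|w-a|^2/(4t)}\dv(w).
$$

The estimates of Berger and Coburn \cite{BC94} place $\norm{T_g}$, up to constants, above $\norm{g^{(t)}}_\infty$ for $1/4<t<1$ and below it for $0<t<1/4$. This led them to conjecture that boundedness of $T_g$ is equivalent to boundedness of $g^{(1/4)}$. The equivalence is true for nonnegative symbols \cite{BC94}, for symbols in $BMO^1$ \cite{BCI10}, and, under suitable hypotheses, for exponentials of quadratic polynomials \cite{CHSW,CHS,Xiong}.

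In January 2026, Looi \cite{Looi} found a bounded $T_g$ with $g^{(1/4)}$ unbounded. Virtanen \cite{V} then determined the Schatten classes in which this can happen and showed that the converse implication is false, using the Baire category and closed graph theorems in Fr\'echet spaces of symbols. The November 2026 version of \cite{Looi} also contains a counterexample to the converse, reported there as announced in February. Looi's examples are constructed through the Weyl calculus, with Fourier cutoffs and inductively chosen translations. His forward example is shown to be Hilbert--Schmidt, and for exponents close to $1$ he refers to \cite{V}.

Our purpose is to give a direct proof of the main theorem of \cite{V}, with symbols that can be written down. Throughout, $y=\Ima z_1$, a real number $s$ is identified with $(s,0,\dots,0)\in\C^n$, and \emph{$N$ runs over $2,4,8,\dots$}. Put
\begin{align}
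  g_1(z)&=\sum_N\frac{\log N}{N}\sum_{j=1}^N e^{2j^2-|z-3N^2|^2}\cos(4jy),\label{e:g1}\\
  g_2(z)&=\sum_N\frac{\log N}{\sqrt N}\sum_{j=1}^N e^{2j^2-|z-3N^2-j|^2}\cos(4jy).\label{e:g2}
\end{align}
We write $S_p$ for the Schatten classes on $F^2$, with $S_\infty$ the bounded operators, and we set $Jf(z)=f(-z)$ and $W_af(z)=k_a(z)f(z-a)$. The following is \cite[Theorem~1.1]{V}, with $g_1$ and $g_2$ in place of the existence statements.

\begin{theorem}\label{thm:main}
\textup{(i)} Let $0<p\le1$. Every admissible $g$ with $T_g\in S_p$ satisfies
\begin{equation}\label{e:parity}
  g^{(1/4)}(a)=2^n\Tr(T_gW_aJW_a^*)\qquad(a\in\C^n)
\end{equation}
and $\norm{g^{(1/4)}}_\infty\le2^n\norm{T_g}_{S_p}$. When $p=1$, the factor $2^n$ cannot be lowered, even on $C_c^\infty(\C^n)$.

\textup{(ii)} The symbol $g_1$ is admissible, $T_{g_1}$ belongs to $S_p$ for all $p>1$, and $g_1^{(1/4)}$ is unbounded. Moreover, if $1<p\le\infty$, then an inequality $\norm{h^{(1/4)}}_\infty\le M\norm{T_h}_{S_p}$ with $M$ independent of $h\in C_c^\infty(\C^n)$ is impossible.

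\textup{(iii)} The real-valued symbol $g_2$ is admissible and $g_2^{(1/4)}\in C_0(\C^n)$, while $T_{g_2}$ does not extend to a bounded operator on $F^2$.
\end{theorem}

\begin{remark}
Both symbols are continuous and $O(e^{|z|})$. Thus $g_1$ and $g_2$ belong to the smaller class $\mathcal T_1$ of symbols $g$ such that $|g|^2e^{-|\cdot-a|^2/4}$ is integrable for every $a$. The meagerness theorem of \cite{V} and its sharp constants for $t>1/4$ are separate results, which we do not revisit.
\end{remark}

Bauer, Coburn, and Isralowitz \cite[Question~3]{BCI10} asked whether, within $\mathcal T_1$, the conditions $T_g\in S_p$ and $g^{(1/4)}\in L^p=L^p(\C^n,dv)$ are equivalent. Our construction also yields the answer given in \cite[Theorem~1.3]{V}.

\begin{theorem}\label{thm:second}
\textup{(i)} For admissible $g$, the conditions $T_g\in S_2$ and $g^{(1/4)}\in L^2$ are equivalent, and they imply $\norm{g^{(1/4)}}_2=(2\pi)^{n/2}\norm{T_g}_{S_2}$.

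\textup{(ii)} For $1\le p<\infty$ with $p\ne2$, neither of the conditions $T_g\in S_p$ and $g^{(1/4)}\in L^p$ implies the other, even for real-valued $g\in\mathcal T_1$.
\end{theorem}

Let us describe the argument and its sources. Formula \eqref{e:parity} is the Grossmann--Royer formula \cite{G76,R77} for the Weyl symbol. In \cite{V} it is obtained as a limit of the Berger--Coburn trace formulas; we compute the trace directly. For the counterexamples, the point is Lemma~\ref{lem:gauss}. If $G$ is the Toeplitz operator of $e^{-|z|^2}$, then $W_rGW_s^*$ is again a Toeplitz operator for all real $r,s$. Its symbol is a modulated Gaussian, and its endpoint transform is a modulated Gaussian of fixed height centered at $(r+s)/2$. Think of $W_rGW_s^*$ as the matrix unit in position $(r,s)$. Then $N$ units on an antidiagonal have bounded operator norm, but their transforms pile up to height comparable to $N$. On the other hand, $N$ units in a column have operator norm comparable to $\sqrt N$, but their transforms are spread out and have a bounded sum. Since the symbols are exact, no density theorem or cutoff of frequencies is needed. Since all the terms in our lower bounds are positive, there are no interactions between blocks to estimate.

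We take from Looi \cite{Looi} the ideas of summing translated blocks, of using nonnegativity to preserve their peaks, and of testing the converse with an operator that sends $k_0$ to a sum of $N$ translates. Our antidiagonals play the role of the truncated parity operators in \cite{V}. That the cross-Wigner function of two coherent states is a modulated Gaussian is classical; see \cite{Folland}. The counterparts of Theorem~\ref{thm:second} for Weyl operators go back to Pool \cite{Pool} and Simon \cite{Simon}. None of these results is used in the proofs.

\section{Parity, traces, and the optimal constant}

We start from standard facts about $F^2$; see \cite{Zhu}. The operator $W_a$ is unitary on $L^2(d\mu)$, commutes with $P$, has adjoint $W_{-a}$, and sends $k_b$ to a unimodular multiple of $k_{a+b}$. Hence $\tau_ag=g(\cdot-a)$ is admissible whenever $g$ is, and
\begin{equation}\label{e:cov}
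  T_{\tau_ag}=W_aT_gW_a^*,\qquad(\tau_ag)^{(1/4)}=\tau_a(g^{(1/4)}).
\end{equation}
Since $\ip f{k_z}=f(z)e^{-|z|^2/4}$, for bounded $h$ and $f,u\in F^2$ we have
\begin{equation}\label{e:res}
  \ip{T_hf}u=(2\pi)^{-n}\int_{\C^n}h(z)\ip f{k_z}\ip{k_z}u\dv(z).
\end{equation}
For $h\in L^1\cap L^\infty$, this writes $T_h$ as an integral of rank-one projections. For $h=1$, it can be applied to each term in the singular value decomposition of an operator $A\in S_1$. These two observations give
\begin{equation}\label{e:trace}
  \norm{T_h}_{S_1}\le(2\pi)^{-n}\norm h_1,\qquad
  \Tr A=(2\pi)^{-n}\int_{\C^n}\ip{Ak_z}{k_z}\dv(z).
\end{equation}
The only integral we need to evaluate is
\begin{equation}\label{e:gauss}
  \int_{\C^n}e^{-\alpha|w|^2+w\cdot\xi+\bar w\cdot\eta}\dv(w)
  =\Bigl(\frac\pi\alpha\Bigr)^ne^{\xi\cdot\eta/\alpha}
  \qquad(\alpha>0,\ \xi,\eta\in\C^n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
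Since $\norm{A}_{S_1}\le\norm A_{S_p}$ for $p\le1$, we may take $p=1$. By \eqref{e:cov}, it is enough to prove \eqref{e:parity} at $a=0$. As $Jk_z=k_{-z}$,
$$
  \ip{T_gJk_z}{k_z}=\ip{gk_{-z}}{k_z}
  =e^{-|z|^2/2}\int_{\C^n}g(w)e^{i\Ima(z\cdot\bar w)}\,d\mu(w).
$$
The exponential in the integrand has modulus one, and $g=gk_0\in L^2(d\mu)\subset L^1(d\mu)$. Thus \eqref{e:trace}, Fubini's theorem, and \eqref{e:gauss} give
\begin{align*}
  \Tr(T_gJ)&=\int_{\C^n}g(w)\int_{\C^n}e^{i\Ima(z\cdot\bar w)}\,d\mu(z)\,d\mu(w)\\
  &=\int_{\C^n}g(w)e^{-|w|^2/2}\,d\mu(w)=2^{-n}g^{(1/4)}(0).
\end{align*}
This is \eqref{e:parity}, and the norm bound follows because $W_aJW_a^*$ is unitary.

For optimality, take any nonzero $h\ge0$ in $C_c^\infty(\C^n)$ supported in $\{|z|\le\delta\}$. By \eqref{e:trace},
$$
  h^{(1/4)}(0)\ge\pi^{-n}e^{-\delta^2}\norm h_1\ge2^ne^{-\delta^2}\norm{T_h}_{S_1}>0,
$$
and $\delta>0$ is arbitrary.
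\end{proof}

\section{Gaussians, positivity, and the two series}

From now on, $C$ denotes positive constants depending only on $n$. For real $r,s$, direct substitution gives
$$
  W_rW_s=W_{r+s},\qquad W_rk_s=k_{r+s},\qquad\ip{k_r}{k_s}=e^{-(r-s)^2/4}.
$$
We also use repeatedly that $\sum_{j\in\Z}e^{-(x-j)^2/2}\le C$ for all $x\in\R$. For $c,d\in\R$, define
$$
  \gamma_{c,d}(z)=e^{2d^2-|z-c|^2+4idy},\qquad G=T_{\gamma_{0,0}}.
$$
The operator $G$ is positive, and $\norm G_{S_1}\le1$ by \eqref{e:trace}.

\begin{lemma}\label{lem:gauss}
For all $c,d\in\R$,
\begin{equation}\label{e:atom}
  T_{\gamma_{c,d}}=W_{c+d}GW_{c-d}^*,\qquad
  \gamma_{c,d}^{(1/4)}(z)=2^{-n}e^{-|z-c|^2/2+2idy}.
\end{equation}
Furthermore, $\ip{T_{\gamma_{c,d}}k_s}{k_r}$ is positive for all $r,s\in\R$, and it equals $3^{-n}$ when $(r,s)=(c+d,c-d)$.
\end{lemma}

\begin{proof}
As $\gamma_{c,d}=\tau_c\gamma_{0,d}$, it suffices by \eqref{e:cov} to check \eqref{e:atom} for $c=0$. Note that $\gamma_{0,d}(w)=e^{2d^2-|w|^2+2dw_1-2d\bar w_1}$. For $f(w)=e^{w\cdot b}$ with $b\in\C^n$, \eqref{e:gauss} gives
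\begin{align*}
  T_{\gamma_{0,d}}f(z)
  &=(2\pi)^{-n}e^{2d^2}\int_{\C^n}e^{-\frac32|w|^2+w\cdot(b+2d)+\bar w\cdot(z/2-2d)}\dv(w)\\
  &=3^{-n}e^{2d(z_1-d)/3}f\Bigl(\frac{z-4d}3\Bigr).
\end{align*}
Such $f$ span a dense subspace, so the final formula holds on $F^2$. Taking $d=0$, we find $Gf(z)=3^{-n}f(z/3)$. Consequently
$$
  W_dGW_df(z)=3^{-n}k_d(z)\,k_d\Bigl(\frac{z-d}3\Bigr)f\Bigl(\frac{z-4d}3\Bigr)=T_{\gamma_{0,d}}f(z).
$$
Again by \eqref{e:gauss},
\begin{align*}
  \gamma_{0,d}^{(1/4)}(z)
  &=\pi^{-n}e^{2d^2-|z|^2}\int_{\C^n}e^{-2|w|^2+w\cdot(\bar z+2d)+\bar w\cdot(z-2d)}\dv(w)\\
  &=2^{-n}e^{-|z|^2/2+2idy}.
\end{align*}
Finally, $\ip{Gk_s}{k_r}=3^{-n}k_s(r/3)e^{-r^2/4}$ is positive and equals $3^{-n}$ at $r=s=0$. The last assertion follows, since $\ip{T_{\gamma_{c,d}}k_s}{k_r}=\ip{Gk_{s-c+d}}{k_{r-c-d}}$.
\end{proof}

Let $a_N=3N^2$. Recalling that $\Rea\gamma_{c,d}=\frac12(\gamma_{c,d}+\gamma_{c,-d})$, we introduce the blocks
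$$
  \Phi_N=\sum_{j=1}^N\Rea\gamma_{a_N,j},\qquad
  \Psi_N=\sum_{j=1}^N\Rea\gamma_{a_N+j,j}.
$$
Then \eqref{e:g1} and \eqref{e:g2} read $g_1=\sum_NN^{-1}(\log N)\Phi_N$ and $g_2=\sum_NN^{-1/2}(\log N)\Psi_N$.

\begin{lemma}\label{lem:sum}
Let $(B_N)$ be either $(\Phi_N)$ or $(\Psi_N)$, let $\varepsilon_N\ge0$ be bounded, and put $g=\sum_N\varepsilon_NB_N$. Then $g$ is real, continuous, and $O(e^{|z|})$, hence admissible. Its transform $g^{(1/4)}$ is continuous, and
\begin{equation}\label{e:termwise}
  g^{(1/4)}(b)=\sum_N\varepsilon_NB_N^{(1/4)}(b),\qquad
  \ip{T_gf}{k_b}=\sum_N\varepsilon_N\ip{T_{B_N}f}{k_b}
\end{equation}
for $b\in\C^n$ and $f\in\mathcal D_g$. If $p\ge1$ and $\sum_N\varepsilon_N\norm{T_{B_N}}_{S_p}<\infty$, then $T_g\in S_p$.
\end{lemma}

\begin{proof}
For $c\ge3N^2$ we have $|z-c|^2\ge|z-c|-1\ge3N^2-|z|-1$. Therefore
\begin{equation}\label{e:dom}
  |B_N(z)|\le Ne^{-N^2}e^{|z|+1}.
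\end{equation}
All the claims up to and including \eqref{e:termwise} now follow by dominated convergence. Under the last hypothesis, $A=\sum_N\varepsilon_NT_{B_N}$ converges in $S_p$, and \eqref{e:termwise} shows that $Af=T_gf$ for every $f\in\mathcal D_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
By \eqref{e:atom}, $T_{\Phi_N}$ is unitarily equivalent to $\frac12\sum_jW_jGW_j$, where the sum is over $1\le|j|\le N$. In particular, $\norm{T_{\Phi_N}}_{S_1}\le N$. For a unit vector $f\in F^2$, \eqref{e:cov} gives
$$
  \sum_j\norm{G^{1/2}W_jf}^2=\int_{\C^n}\sum_je^{-|z+j|^2}|f(z)|^2\,d\mu(z)\le C.
$$
Hence, for unit vectors $f$ and $u$, the Cauchy--Schwarz inequality yields
$$
  \Bigl|\sum_j\ip{W_jGW_jf}u\Bigr|\le\sum_j\norm{G^{1/2}W_jf}\,\norm{G^{1/2}W_{-j}u}\le C.
$$
Thus $\norm{T_{\Phi_N}}\le C$, and $\norm A_{S_p}^p\le\norm A^{p-1}\norm A_{S_1}$ implies
\begin{equation}\label{e:PhiSp}
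  \norm{T_{\Phi_N}}_{S_p}\le CN^{1/p}\qquad(1\le p\le\infty).
\end{equation}
Since $N$ is dyadic, $\sum_NN^{1/p-1}\log N<\infty$ for $p>1$. By Lemma~\ref{lem:sum}, $T_{g_1}\in S_p$ for all such $p$.

On the other hand, \eqref{e:atom} shows that each $\Phi_N^{(1/4)}$ is positive at real points and that $\Phi_N^{(1/4)}(a_N)=2^{-n}N$. So \eqref{e:termwise} gives
$$
  g_1^{(1/4)}(a_N)\ge2^{-n}\log N\to\infty.
$$

Suppose finally that $\norm{h^{(1/4)}}_\infty\le M\norm{T_h}_{S_p}$ on $C_c^\infty(\C^n)$. Both $\norm{h^{(1/4)}}_\infty$ and $\norm{T_h}_{S_p}$ are at most $\norm h_1$, so approximation in $L^1$ extends the inequality to $h=\Phi_N$. Then $2^{-n}N\le CMN^{1/p}$ for all $N$, which is false when $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
By \eqref{e:atom}, $\Psi_N^{(1/4)}\in C_0(\C^n)$ and
\begin{equation}\label{e:Psi}
  |\Psi_N^{(1/4)}(z)|\le\sum_{j=1}^Ne^{-|z-a_N-j|^2/2}\le C.
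\end{equation}
As $\sum_NN^{-1/2}\log N<\infty$, the series for $g_2^{(1/4)}$ converges uniformly, and so $g_2^{(1/4)}\in C_0(\C^n)$.

Next let $u_N=\sum_{j=1}^Nk_{a_N+2j}$. Then $\norm{u_N}^2=\sum_{j,l=1}^Ne^{-(j-l)^2}\le CN$. Expand $\ip{T_{g_2}k_{a_N}}{u_N}$ by \eqref{e:termwise} into matrix coefficients of the operators $T_{\gamma_{c,d}}$. By Lemma~\ref{lem:gauss}, every term is positive. Keeping only the terms that pair $\gamma_{a_N+j,j}$ with $k_{a_N+2j}$, we get
$$
  \ip{T_{g_2}k_{a_N}}{u_N}\ge\frac{\log N}{\sqrt N}\cdot N\cdot\frac{3^{-n}}2.
$$
Hence $\norm{T_{g_2}k_{a_N}}\ge C^{-1}\log N\to\infty$, although the $k_{a_N}$ are unit vectors in $\mathcal D_{g_2}$.
\end{proof}

\section{Schatten classes and $L^p$ norms at the endpoint}

Theorem~\ref{thm:main} is now proved, and we turn to Theorem~\ref{thm:second}. Its first part is Plancherel's theorem applied to the matrix coefficients of $T_g$.

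\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(i)}]
Let $I=\iint|\ip{gk_a}{k_b}|^2\dv(a)\dv(b)\in[0,\infty]$. If $T_g$ is bounded, two applications of \eqref{e:res} with $h=1$ give $\norm{T_g}_{S_2}^2=(2\pi)^{-2n}I$. If $I<\infty$, then $T_g$ is bounded: for $f\in\mathcal D_g$,
$$
  \norm{T_gf}^2=(2\pi)^{-n}\int_{\C^n}|\ip f{P(\bar gk_b)}|^2\dv(b)\le(2\pi)^{-2n}I\norm f^2.
$$
It therefore suffices to show that $I=(2\pi)^n\norm{g^{(1/4)}}_2^2$, with infinite values allowed.

Let $\widehat m(z)=(2\pi)^{-n}\int m(w)e^{i\Ima(z\cdot\bar w)}\dv(w)$ be the unitary symplectic Fourier transform. By admissibility, $m_a=ge^{-|\cdot-a|^2/2}$ is integrable, and the definition of the kernels gives
$$
  \ip{gk_{a-z}}{k_{a+z}}=e^{-|z|^2/2}\,\widehat{m_a}(z)=\widehat{m_a*\mu}(z).
$$
By the parallelogram law,
$$
  (m_a*\mu)(\zeta)=2^{-n}e^{-|a-\zeta|^2/4}g^{(1/4)}\Bigl(\frac{a+\zeta}2\Bigr).
$$
Plancherel's identity holds for every integrable function, the two sides being finite or infinite together. The substitution $(a,z)\mapsto(a-z,a+z)$ has Jacobian $4^n$, so
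$$
  I=\iint e^{-|a-\zeta|^2/2}\Bigl|g^{(1/4)}\Bigl(\frac{a+\zeta}2\Bigr)\Bigr|^2\dv(\zeta)\dv(a)
  =(2\pi)^n\norm{g^{(1/4)}}_2^2.\qedhere
$$
\end{proof}

For the second part we only change the coefficients of our two series. The next lemma collects the additional estimates.

\begin{lemma}\label{lem:Lp}
Let $1\le p\le\infty$ and let $p'$ be the conjugate exponent. Then
\begin{gather*}
  \norm{\Phi_N^{(1/4)}}_p\le CN^{1/p'}\log N,\qquad
  \norm{\Psi_N^{(1/4)}}_p\le CN^{1/p},\\
  \norm{T_{\Psi_N}}_{S_1}\le C\sqrt N.
\end{gather*}
Moreover, if $g=\sum_N\varepsilon_NB_N$ is as in Lemma~\ref{lem:sum}, then for every $N$,
\begin{equation}\label{e:lower}
  \norm{g^{(1/4)}}_p\,\norm{B_N^{(1/4)}}_{p'}\ge C^{-1}\varepsilon_NN.
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, the first two bounds need only be checked for $p=1$ and $p=\infty$. For $\Psi_N$ they follow from \eqref{e:Psi}. For $\Phi_N$ we have
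$$
  \Phi_N^{(1/4)}(z)=2^{-n}e^{-|z-a_N|^2/2}\sum_{j=1}^N\cos(2jy).
$$
The cosine sum is bounded by $N$, and by the usual estimate for the Dirichlet kernel its $L^1$ norm over a period is at most $C\log N$.

By \eqref{e:atom}, $T_{\Psi_N}$ is unitarily equivalent to the self-adjoint part of $VG$, where $V=\sum_{j=1}^NW_{2j}$. Since $|\ip{k_a}{k_b}|=e^{-|a-b|^2/4}$, we have $\norm{Vk_w}^2\le\sum_{j,l=1}^Ne^{-(j-l)^2}\le CN$ for every $w$. By \eqref{e:res}, $VG$ is the integral of the rank-one operators $\ip\cdot{k_w}Vk_w$ against $(2\pi)^{-n}e^{-|w|^2}\dv(w)$. Thus $\norm{VG}_{S_1}\le C\sqrt N$.

Finally, \eqref{e:atom} and \eqref{e:gauss} give
$$
  \int_{\C^n}\gamma_{c,d}^{(1/4)}\gamma_{c',d'}^{(1/4)}\dv
  =\Bigl(\frac\pi4\Bigr)^ne^{-(c-c')^2/4-(d+d')^2}>0.
$$
Expand $\int g^{(1/4)}B_N^{(1/4)}\dv$ into such integrals, as \eqref{e:dom} permits. Keeping only the terms from the $N$th block of $g$ with $(c',d')=(c,-d)$, we obtain the lower bound $\frac12(\pi/4)^n\varepsilon_NN$. H\"older's inequality now gives \eqref{e:lower}.
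\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}\textup{(ii)}]
Along with $g_2$, consider
$$
  g_3=\sum_N\frac{(\log N)^2}{\sqrt N}\,\Phi_N,\qquad
  g_4=\sum_N\frac{\Psi_N}{\sqrt N(\log N)^2}.
$$
All three symbols are real and belong to $\mathcal T_1$ by Lemma~\ref{lem:sum}. From Lemma~\ref{lem:Lp} we get, for every $N$,
\begin{equation}\label{e:g34}
  \norm{g_3^{(1/4)}}_p\ge C^{-1}N^{\frac12-\frac1p}\log N,\qquad
  \norm{g_4^{(1/4)}}_p\ge C^{-1}N^{\frac1p-\frac12}(\log N)^{-2}.
\end{equation}

Let $2<p<\infty$. Then $T_{g_3}\in S_p$ by \eqref{e:PhiSp} and Lemma~\ref{lem:sum}, whereas $g_3^{(1/4)}\notin L^p$ by \eqref{e:g34}. In the other direction, $g_2^{(1/4)}\in L^p$ because $\sum_NN^{1/p-1/2}\log N<\infty$, whereas $T_{g_2}$ is unbounded.

Let $1\le p<2$. Then $T_{g_4}\in S_1\subset S_p$ because $\sum_N(\log N)^{-2}<\infty$, whereas $g_4^{(1/4)}\notin L^p$ by \eqref{e:g34}. In the other direction, $g_3^{(1/4)}\in L^p$ because $\sum_NN^{1/2-1/p}(\log N)^3<\infty$. But \eqref{e:g34} shows that $g_3^{(1/4)}\notin L^2$. By part~(i), $T_{g_3}\notin S_2$, and therefore $T_{g_3}\notin S_p$.
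\end{proof}

\end{document}
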